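\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short energy proof of the point-source expansion for time-domain acoustic scattering by many small holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the acoustic wave scattered in the time-domain by $M$ sound-soft holes of diameter at most $a$ in $\R^3$. Sini, Wang and Yao approximated this wave by $M$ point sources, weighted by the capacitances of the holes, whose signals solve a retarded linear system. We give a short proof of their theorem. We spread each point source over its hole with the equilibrium density, check that the resulting field misses the boundary condition by $O(a)$, and conclude with the energy identity and Kirchhoff's formula. The proof needs no Laplace transform, no fractional Sobolev norm and no estimate of the exact boundary densities. The remainder is $O(Ma^2)$, uniformly in the shapes of the holes, and it involves only five derivatives of the incident signal. As an application, we recover the effective medium generated by a dense cluster.
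\end{abstract}

\section{Introduction}\label{intro}

This paper deals with transient acoustic waves in $\R^3$ that meet many small sound-soft obstacles, called holes. Let $D=\cup_{j=1}^M D_j$, where the holes $D_j$ have disjoint closures and the exterior $D^+:=\R^3\setminus\overline D$ is connected. A function is called causal if it vanishes for $t<0$. A source at $z^*\in D^+$, driven by a causal signal $\lambda\in C^\infty(\R)$, produces the incident wave
\[
\uin(x,t):=\frac{\lambda(t-c_0^{-1}|x-z^*|)}{4\pi|x-z^*|},
\]
where $c_0>0$ is the wave speed. The scattered wave $u^s$ is the finite energy solution of
\begin{equation}\label{ibvp}
\begin{cases}
c_0^{-2}u^s_{tt}-\Delta u^s=0 & \text{in } D^+\times(0,T),\\
u^s=-\uin & \text{on } \partial D\times(0,T),\\
u^s|_{t=0}=u^s_t|_{t=0}=0 & \text{in } D^+.
\end{cases}
\end{equation}

The holes are $D_j=\varepsilon B_j+z_j$, where the $B_j$ are $C^2$ domains that contain the origin and have uniformly bounded diameters. We write
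\[
a:=\max_j\operatorname{diam}(D_j)=O(\varepsilon),\qquad d_{ij}:=\dist(D_i,D_j),\qquad d:=\min_{i\ne j}d_{ij},
\]
and we have in mind the regimes
\begin{equation}\label{regime}
M\sim\varepsilon^{-s},\qquad d\sim\varepsilon^\beta\qquad\text{as }\varepsilon\to0,
\end{equation}
with $s,\beta>0$. The equilibrium density $\sigma_j$ and the capacitance $C_j$ of $D_j$ are given by
\begin{equation}\label{cap}
P_j(x):=\int_{\partial D_j}\frac{\sigma_j(y)}{4\pi|x-y|}\,ds(y),\qquad P_j=1\ \text{ on }\partial D_j,\qquad C_j:=\int_{\partial D_j}\sigma_j\,ds .
\end{equation}

For static and time-harmonic fields, the replacement of small holes by interacting point sources has a long history; see \cite{CS,Martin,MM} and the references therein. In the time-domain, with $M\to\infty$, the approximation is due to Sini, Wang and Yao \cite[Theorem 1.1]{SWY}. They estimate the exact densities of the retarded single-layer representation of $u^s$. This takes scaling laws for space-time trace norms, the Laplace-domain bounds of \cite{BH,Lubich}, and an infinite chain of inequalities linking all the time derivatives of the densities. Later, Kachanovska \cite{K}, for discs in the plane, and Kachanovska and Savchuk \cite{KS}, for general shapes in $\R^3$, derived other models by a Galerkin discretization of the boundary integral equation. The Galerkin model of \cite{KS} is stable for long times and has error $O(\varepsilon^3)$, but the number and the positions of the holes are fixed there. Our purpose is to prove the theorem of \cite{SWY} by a direct and elementary argument.

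We prove it in the following form.

\begin{theorem}\label{Main}
Let $K,\delta,T>0$, let $\lambda\in C^\infty(\R)$ be causal, and set $\mathcal C_n:=\max_{[0,T]}|\lambda^{(n)}|$. Assume that $\dist(z^*,D)\ge\delta$ and
\begin{equation}\label{cond}
a\max_{1\le i\le M}\sum_{j\ne i}d_{ij}^{-2}\le K .
\end{equation}
Then the retarded system
\begin{equation}\label{system}
\alpha_i(t)+\sum_{j\ne i}\frac{C_j\,\alpha_j(t-c_0^{-1}|z_i-z_j|)}{4\pi|z_i-z_j|}=-\uin(z_i,t),\qquad i=1,\dots,M,
\end{equation}
has a unique causal solution. If $a\le\min\{1,\,\delta/8,\,1/(64K)\}$, then
\begin{equation}\label{estimate}
\Big|u^s(x,t)-\sum_{j=1}^M\frac{C_j\,\alpha_j(t-c_0^{-1}|x-z_j|)}{4\pi|x-z_j|}\Big|\le c\,Ma^2\max_{0\le n\le5}\mathcal C_n
\end{equation}
for $\dist(x,D)\ge\delta$ and $t\in(0,T)$, where $c$ depends only on $K,\delta,T$ and $c_0$. In particular, in the regimes \eqref{regime},
\begin{equation}\label{expansion}
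u^s(x,t)=\sum_{j=1}^M\frac{C_j\,\alpha_j(t-c_0^{-1}|x-z_j|)}{4\pi|x-z_j|}+O(\varepsilon^{2-s})\qquad\text{as }\varepsilon\to0 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{SWY}, where the remainder is $O(\varepsilon^{2-s})+O(\varepsilon^{3-2s})+O(\varepsilon^{3-2\beta-s})$ and where the source and the observation point are also kept away from the cluster. The geometric hypothesis there is $\varepsilon\max_i\sum_{j\ne i}d_{ij}^{-2}<1$, which gives \eqref{cond} with $K=\sup_j\operatorname{diam}(B_j)$. It is also expressed there as $1-2\beta-s/3\ge0$, and this gives \eqref{cond} as well. Indeed, the points $z_j$ are $d$-separated, so the $k$-th nearest one to $z_i$ is at a distance at least a constant times $k^{1/3}d$. Hence, when $4a\le d$,
\begin{equation}\label{packing}
\sum_{j\ne i}d_{ij}^{-2}=O\Big(d^{-2}\sum_{k<M}k^{-2/3}\Big)=O(d^{-2}M^{1/3}).
\end{equation}

The expansion is applied in \cite[Theorem 1.2]{SWY} to clusters that fill a domain, and we include this application. Let $\Omega$ be a bounded Lipschitz domain with $z^*\notin\overline\Omega$, and put $h:=\varepsilon^{1/3}$. Suppose that the holes lie in disjoint cells $\Omega_j\subset\Omega$, one in each, of volume $\varepsilon$ and diameter $O(h)$, and that $\Omega\setminus\cup_j\Omega_j$ lies within a distance $O(h)$ of $\partial\Omega$. Suppose also that $d\sim h$ and that $C_j=\overline C\varepsilon$ for all $j$, with a constant $\overline C$.

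\begin{theorem}\label{Main2}
Let $W$ be the causal solution of
\begin{equation}\label{effective}
(c_0^{-2}\partial_{tt}-\Delta+\overline C\chi_\Omega)W=-\overline C\chi_\Omega\uin\qquad\text{in }\R^3\times(-\infty,T).
\end{equation}
Then $u^s(x,t)=W(x,t)+O(\varepsilon^{1/3})$ for each fixed $x\notin\overline\Omega$ and $t\in(0,T)$.
\end{theorem}

Two observations are in order.
\begin{enumerate}
\item In \cite{SWY} it is further assumed that $\sum_n\mathcal C_n<\infty$. It is important to drop this assumption. For a smooth causal signal, Taylor's formula at $0$ gives $|\lambda|\le\mathcal C_nT^n/n!$ on $[0,T]$ for every $n$, so the assumption forces $\lambda$ to vanish there. We also do not need the smallness condition under which \eqref{system} is inverted in \cite{SWY}, since $K$ is arbitrary.

\item The ingredients of our proof have precedents. Densities of the form $\alpha_j(t)\sigma_j(y)$ occur in \cite{SWY}, and our field \eqref{w} has the same form as the Galerkin ansatz of \cite{KS}, with different signals. Inserting a sum of capacitary potentials into the problem and estimating the remainder in energy is the method of Maz'ya and Movchan \cite{MM} for the Laplacian. Cut-offs of small energy around small holes are classical \cite{RT}, and the exponential weight in Lemma \ref{lem_system} is Bielecki's device \cite{Bi}. What shortens the proof is that one cut-off $\eta$ does two jobs. It extends the boundary residual with $H^1$ norm $O((Ma^3)^{1/2})$. It also turns the error into a free wave, and, much as in the Aubin--Nitsche argument, this gains the factor $\|\nabla\eta\|_{L^2}=O((Ma)^{1/2})$. The product of the two is $Ma^2$.
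\end{enumerate}

The paper proceeds as follows. In Section \ref{approx}, we solve \eqref{system}, build an approximate field and compute its boundary residual. In Section \ref{error}, we bound the error by the residual and obtain Theorem \ref{Main}. Section \ref{medium} contains the proof of Theorem \ref{Main2}.

\section{Proof of Theorem \ref{Main}: the approximate field}\label{approx}

By rescaling time and by linearity, we may assume that $c_0=1$ and $\mathcal C_n\le1$ for $n\le5$. Time ranges over $I:=(-\infty,T]$, and $u^s$ is extended by zero to $t<0$. We put $\square:=\partial_{tt}-\Delta$. The symbol $\lesssim$ stands for an inequality up to a factor depending only on $K,\delta,T$. We use three textbook facts.

\begin{itemize}
\item[(a)] For a fixed cluster, $u^s\in C^\infty(I;H^1(D^+))$. This follows by adding a cut-off of $\uin$ to $u^s$ and applying Duhamel's formula for the Dirichlet Laplacian; see also \cite{Sayas}. No estimate is taken from this fact.

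\item[(b)] The density $\sigma_j$ is continuous and nonnegative, and $P_j$ is continuous and belongs to $H^1_{\rm loc}(\R^3)$; see \cite[Chapter 6]{Kress}. The sign comes from the jump relation, since $P_j=1$ in $D_j$ and $P_j\le1$ outside by the maximum principle.

\item[(c)] (Kirchhoff's formula \cite[Section 2.4]{Evans}.) A smooth causal solution of $\square\psi=F$ in $\R^3\times I$ is given by
\[
\psi(x,t)=\mathcal R[F](x,t):=\int_{\R^3}\frac{F(y,t-|x-y|)}{4\pi|x-y|}\,dy .
\]
\end{itemize}

Evaluating $P_j$ at a point of $\partial D_j$ and using $\sigma_j\ge0$, we get
\begin{equation}\label{Cj}
0\le C_j\le4\pi a .
\end{equation}
For a causal $f\in C^1(I)$, let $G[f](x,t):=f(t-|x|)/(4\pi|x|)$. This function vanishes for $|x|>T$, so
\begin{equation}\label{grad}
|\nabla G[f](x,t)|\le\frac{\sup_I|f|+T\sup_I|f'|}{4\pi|x|^2},\qquad x\ne0,\ t\in I .
\end{equation}

We begin with the retarded system.

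\begin{lemma}\label{lem_system}
Assume \eqref{cond}. For bounded causal functions $f_1,\dots,f_M$ on $I$, the system
\begin{equation}\label{general}
q_i(t)+\sum_{j\ne i}C_j\,G[q_j](z_i-z_j,t)=f_i(t),\qquad i=1,\dots,M,
\end{equation}
has a unique causal solution, and $\max_i\sup_I|q_i|\le2e^{2KT}\max_i\sup_I|f_i|$. If the $f_i$ are smooth, so are the $q_i$, and the same bound holds for the derivatives of each order.
\end{lemma}

{\bf Proof.} Write the system as $q+Aq=f$. All the delays are at least $d$, so $A^k=0$ on causal functions on $I$ once $kd>T$. Thus the unique causal solution is the finite sum $q=\sum_k(-A)^kf$. It is bounded, and it is smooth if $f$ is.

Let $m:=\max_i\sup_Ie^{-2Kt}|q_i(t)|$. Since $e^{-2Kr}\le1/(2Kr)$, we obtain from \eqref{Cj} and \eqref{cond} that
\[
\sum_{j\ne i}\frac{C_j\,e^{-2K|z_i-z_j|}}{4\pi|z_i-z_j|}\le\frac a{2K}\sum_{j\ne i}d_{ij}^{-2}\le\frac12 .
\]
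Multiplying \eqref{general} by $e^{-2Kt}$ therefore gives $m\le m/2+\max_i\sup_I|f_i|$, which proves the bound. Finally, $A$ commutes with $\partial_t$. \hfill$\Box$

\medskip
In particular, \eqref{system} has a unique causal solution, which is smooth and satisfies
\begin{equation}\label{alpha}
|\alpha_j^{(n)}(t)|\lesssim1,\qquad 0\le n\le5,\ t\in I,\ j=1,\dots,M .
\end{equation}

From now on, $a\le\min\{1,\delta/8,1/(64K)\}$. By \eqref{cond} we have $d^2\ge a/K$, so $8a\le d$. The balls $Q_j:=\{x:|x-z_j|<2a\}\supset\overline{D_j}$ then satisfy
\begin{equation}\label{sep}
\dist(Q_i,Q_j)\ge d_{ij}/2\quad(i\ne j),\qquad \dist(x,Q_j)\ge\delta/2\quad\text{if }\dist(x,D)\ge\delta .
\end{equation}
Fix $\eta_0\in C_c^\infty(\{|x|<2\})$ equal to $1$ near the closed unit ball, and set $\eta_j(x):=\eta_0((x-z_j)/a)$ and $\eta:=\sum_j\eta_j$. Then $\eta=1$ near $\overline D$, and
\begin{equation}\label{eta}
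|\eta|\lesssim1,\qquad|\nabla\eta|\lesssim a^{-1},\qquad|\operatorname{supp}\eta|\lesssim Ma^3,\qquad\|\nabla\eta\|_{L^2}\lesssim(Ma)^{1/2}.
\end{equation}

We spread the $j$-th point source over $\partial D_j$ and define
\begin{equation}\label{w}
w:=\sum_{j=1}^Mw_j,\qquad w_j(x,t):=\int_{\partial D_j}G[\alpha_j](x-y,t)\,\sigma_j(y)\,ds(y).
\end{equation}
This field is causal and solves $\square w=0$ in $D^+\times I$. The next lemma shows that it nearly satisfies the boundary condition.

\begin{lemma}\label{lem_residual}
We have $w\in C^\infty(I;H^1(D^+))$, and there is a causal $g\in C^\infty(I;H^1(D^+))$ such that $g=\uin+w$ on $\partial D\times I$ and
\begin{equation}\label{g}
\|\partial_t^ng(\cdot,t)\|_{H^1(D^+)}\lesssim(Ma^3)^{1/2},\qquad0\le n\le3,\ t\in I .
\end{equation}
\end{lemma}

{\bf Proof.} Since $\alpha_j(t-r)-\alpha_j(t)=-r\int_0^1\alpha_j'(t-\theta r)\,d\theta$, we have $w_j=\alpha_j(t)P_j(x)+\rho_j(x,t)$ with
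\[
\rho_j(x,t):=-\frac1{4\pi}\int_{\partial D_j}\int_0^1\alpha_j'(t-\theta|x-y|)\,d\theta\;\sigma_j(y)\,ds(y).
\]
The function $\rho_j$ is smooth in $t$ with values in $W^{1,\infty}(\R^3)$, and $w$ vanishes for $\dist(x,D)>T$. Together with (b), this gives the regularity of $w$. Moreover, $|\rho_j|+|\nabla\rho_j|\lesssim C_j\lesssim a$ by \eqref{alpha}.

For $x\in Q_i$, let $g_i:=\uin+w+\alpha_i(t)(1-P_i(x))=\uin+\sum_{j\ne i}w_j+\rho_i+\alpha_i(t)$. This function equals $\uin+w$ on $\partial D_i$. Replacing $\alpha_i(t)$ by its value from \eqref{system}, we find
\begin{equation}\label{key}
\begin{split}
g_i(x,t)={}&\rho_i(x,t)+\big[\uin(x,t)-\uin(z_i,t)\big]\\
&+\sum_{j\ne i}\int_{\partial D_j}\big[G[\alpha_j](x-y,t)-G[\alpha_j](z_i-z_j,t)\big]\sigma_j(y)\,ds(y).
\end{split}
\end{equation}
By \eqref{grad}, \eqref{alpha} and \eqref{sep}, we have $|\nabla\uin|\lesssim1$ on $Q_i$ and $|\nabla G[\alpha_j]|\lesssim d_{ij}^{-2}$ on $Q_i-Q_j$, which is the ball of radius $4a$ centered at $z_i-z_j$. The mean value theorem, \eqref{Cj} and \eqref{cond} now give
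\[
a^{-1}|g_i|+|\nabla g_i|\lesssim1+\sum_{j\ne i}C_j\,d_{ij}^{-2}\lesssim1\qquad\text{in }Q_i\times I .
\]
This used the derivatives of $\lambda$ and $\alpha_j$ up to order two. Differentiating \eqref{key} in $t$ only replaces these functions by their derivatives, so the same bound holds for $\partial_t^ng_i$ with $n\le3$.

Take $g:=\sum_i\eta_ig_i$. By \eqref{eta}, both $\partial_t^ng$ and its gradient are $\lesssim1$ and are supported in a set of measure $\lesssim Ma^3$. This proves \eqref{g}. \hfill$\Box$

\section{Proof of Theorem \ref{Main}: the error estimate}\label{error}

In this section, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(D^+)$. We first show that boundary data on small holes have a small effect away from them.

\begin{lemma}\label{lem_stab}
Let $v,g\in C^\infty(I;H^1(D^+))$ be causal, with $\square v=0$ in $D^+\times I$ and $v=g$ on $\partial D\times I$. Set $N:=\max_{0\le n\le3}\sup_I\|\partial_t^ng\|_{H^1(D^+)}$. Then
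\[
|v(x,t)|\lesssim(Ma)^{1/2}N\qquad\text{for }\dist(x,D)\ge\delta,\ t\in I .
\]
\end{lemma}

{\bf Proof.} Let $E:=(\|v_t-g_t\|^2+\|\nabla v\|^2)^{1/2}$. Testing $\square v=0$ with $v_t-g_t\in H^1_0(D^+)$, we get
\[
\frac12\frac{d}{dt}E^2=(\nabla v,\nabla g_t)-(g_{tt},v_t-g_t)\le2NE .
\]
Since $E(0)=0$, it follows that $E\le2NT$ on $I$. The same argument applies to the pair $v_t,g_t$, and so
\begin{equation}\label{energy}
\|v_t\|+\|v_{tt}\|+\|\nabla v_t\|\lesssim N\qquad\text{on }I .
\end{equation}

As $\Delta^k\partial_t^nv=\partial_t^{n+2k}v$ for all $k$ and $n$, interior elliptic regularity shows that $v$ is smooth in $D^+\times I$. Thus $(1-\eta)v$, extended by zero, is smooth and causal in $\R^3\times I$, and
\[
\square\big((1-\eta)v\big)=2\nabla\eta\cdot\nabla v+v\Delta\eta=\nabla\eta\cdot\nabla v+\nabla\cdot(v\nabla\eta).
\]
Let $\dist(x,D)\ge\delta$, so that $\eta(x)=0$. The convolution $\mathcal R$ commutes with derivatives, and (c) gives
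\[
v(x,t)=\mathcal R[\nabla\eta\cdot\nabla v](x,t)+\nabla\cdot\mathcal R[v\nabla\eta](x,t).
\]
We have $|x-y|\ge\delta/2$ for $y\in\operatorname{supp}\eta$, so we may differentiate under the integral sign. Using also that $\sup_I|f|\le\int_0^T|f'|\,d\tau$ for causal $f$, we obtain
\begin{align*}
|v(x,t)|&\lesssim\int_{D^+}|\nabla\eta(y)|\,\big(|v|+|v_t|+|\nabla v|\big)(y,t-|x-y|)\,dy\\
&\le\int_0^T\!\!\int_{D^+}|\nabla\eta(y)|\,\big(|v_t|+|v_{tt}|+|\nabla v_t|\big)(y,\tau)\,dy\,d\tau\;\lesssim\;\|\nabla\eta\|\,N,
\end{align*}
by the Cauchy--Schwarz inequality and \eqref{energy}. We conclude by \eqref{eta}. \hfill$\Box$

\medskip
The main result follows at once.

\medskip
{\bf Proof of Theorem \ref{Main}.} The unique solvability of \eqref{system} is given by Lemma \ref{lem_system}. Let $\dist(x,D)\ge\delta$ and $t\in(0,T)$. By (a) and Lemma \ref{lem_residual}, the difference $v:=w-u^s$ satisfies the hypotheses of Lemma \ref{lem_stab} with $N\lesssim(Ma^3)^{1/2}$. Hence
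\[
|w(x,t)-u^s(x,t)|\lesssim(Ma)^{1/2}(Ma^3)^{1/2}=Ma^2 .
\]
By \eqref{grad}, \eqref{alpha} and \eqref{sep}, we have $|G[\alpha_j](x-y,t)-G[\alpha_j](x-z_j,t)|\lesssim a$ for $y\in\partial D_j$. Therefore
\[
\Big|w(x,t)-\sum_{j=1}^MC_j\,G[\alpha_j](x-z_j,t)\Big|\lesssim a\sum_{j=1}^MC_j\lesssim Ma^2 .
\]
Adding the two estimates gives \eqref{estimate}. In the regimes \eqref{regime} we have $Ma^2=O(\varepsilon^{2-s})$, which is \eqref{expansion}. \hfill$\Box$

\section{Application to the effective medium theory}\label{medium}

As in \cite[Section 4]{SWY}, we read \eqref{system} as a quadrature rule for a volume integral equation. Lemma \ref{lem_system} lets us compare the two in the maximum norm. We keep $c_0=1$, and constants may now depend on all the data except $\varepsilon$.

\medskip
{\bf Proof of Theorem \ref{Main2}.} Since $M\le|\Omega|/\varepsilon$ and $d\sim\varepsilon^{1/3}$, condition \eqref{cond} holds by \eqref{packing}. Consider the equation
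\[
U+\overline C\,\mathcal R[\chi_\Omega U]=\uin\qquad\text{in }\overline\Omega\times I .
\]
On causal continuous functions with the norm $\sup e^{-\gamma t}|U|$, the operator $U\mapsto\mathcal R[\chi_\Omega U]$ has norm at most $\int_{\R^3}e^{-\gamma|y|}(4\pi|y|)^{-1}dy=\gamma^{-2}$, and it commutes with $\partial_t$. For $\gamma^2=2\overline C$, the Neumann series therefore gives a causal solution with $U$ and $U_t$ bounded. The solution of \eqref{effective} is $W=-\overline C\,\mathcal R[\chi_\Omega U]$. Since $\int_\Omega(|x-y|^{-1}+|x-y|^{-2})\,dy$ is bounded uniformly in $x$, so is $\nabla W$. Thus $U=\uin+W$ is Lipschitz on $\overline\Omega\times I$.

Let $x$ be either one of the points $z_i$ or the given point outside $\overline\Omega$. We claim that, uniformly in $i$ and $t\in I$,
\begin{equation}\label{quad}
W(x,t)=-\sum_{j:\,z_j\ne x}C_j\,G[U(z_j,\cdot)](x-z_j,t)+O(h).
\end{equation}
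If $z_j\ne x$ and $y\in\Omega_j$, then $|y-z_j|\lesssim h\lesssim|x-z_j|$. Hence $|x-y|\lesssim|x-z_j|$ and
\[
\Big|\frac{U(y,t-|x-y|)}{|x-y|}-\frac{U(z_j,t-|x-z_j|)}{|x-z_j|}\Big|\lesssim\frac h{|x-y|}+\frac h{|x-y|^2}.
\]
As $C_j=\overline C\,|\Omega_j|$, these cells contribute $O(h)$ to the error in \eqref{quad}. If $x=z_i$, the cell $\Omega_i$ contributes $O(h^2)$. Since $\partial\Omega$ is Lipschitz, the uncovered set $\Omega\setminus\cup_j\Omega_j$ meets any ball of radius $r$ in a set of measure $O(hr^2)$. Summing over dyadic shells around $x$, we see that it contributes $O(h)$. This proves \eqref{quad}.

By \eqref{system} and \eqref{quad} at $x=z_i$, the functions $q_i:=\alpha_i+U(z_i,\cdot)$ solve \eqref{general} with causal right-hand sides $f_i=O(h)$. Lemma \ref{lem_system} gives $q_i=O(h)$ uniformly in $i$. Since $\sum_jC_j\le\overline C\,|\Omega|$, Theorem \ref{Main} and \eqref{quad} at the given point $x\notin\overline\Omega$ yield
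\[
u^s(x,t)-W(x,t)=\sum_{j=1}^MC_j\,G[q_j](x-z_j,t)+O(Ma^2)+O(h)=O(\varepsilon^{1/3}),
\]
as required. \hfill$\Box$

\end{document}
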